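# Viscous traveling waves without surface tension in three and higher dimensions: existence and generic nonexistence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leoni and Tice constructed small forced traveling waves for the free boundary Navier–Stokes equations, assuming positive surface tension in dimensions $n\ge3$. We treat the remaining case of zero surface tension. If the forcing is small and summable in the direction of travel, we construct a locally unique solitary wave at any nonzero speed. The estimates are uniform in the surface tension, and the zero surface tension limit holds in the strong topology. The summability assumption is sharp: without surface tension, generic data in the spaces of Leoni and Tice, however small and smooth, admit no finite-energy wave with a Lipschitz free surface.

## 1. Introduction

### 1.1. The problem and previous results

Write $x=(x',x_n)\in\mathbb R^n$, $\Omega_{b+\eta}=\{0<x_n<b+\eta(x')\}$, $\Sigma_{b+\eta}=\{x_n=b+\eta(x')\}$ and $\Omega=\Omega_b$, where $b>0$. A viscous wave traveling with velocity $\gamma e_1$, driven by a force $f$ and a symmetric stress $\mathcal T$ defined on $\mathbb R^n$, solves

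$$
\begin{cases}
(v-\gamma e_1)\cdot\nabla v+\operatorname{div}S(q,v)=f,\qquad \operatorname{div}v=0&\text{in }\Omega_{b+\eta},\\
S(q,v)\mathcal N=(\eta-\sigma\mathcal H(\eta))\mathcal N+\mathcal T\mathcal N,\qquad (v-\gamma e_1)\cdot\mathcal N=0&\text{on }\Sigma_{b+\eta},\\
v=0&\text{on }\Sigma_0 .
\end{cases}\tag{1.1}
$$

Here $S(q,v)=qI-\mathbb Dv$, $\mathbb Dv=\nabla v+\nabla v^{\mathsf T}$, $\mathcal N=(-\nabla'\eta,1)$, $\mathcal H(\eta)=\operatorname{div}'(\nabla'\eta/|\mathcal N|)$, and $\sigma\ge0$ is the surface tension.

Leoni and Tice [LT] proved that (1.1) has a locally unique solution for every $\gamma\ne0$ and all small $(f,\mathcal T)\in H^{s+1}\times H^{s+2}$, $n/2<s\in\mathbb N$, **provided that $\sigma>0$ or $n=2$**.

Their theory has been extended to several layers [ST1], inclined and periodic geometries [KT1], slip conditions [KT2], compressible fluids [ST2], speeds near zero [ST3], heat-conducting fluids [CT], and large slowly traveling periodic waves [BN]. All these results require $\sigma>0$ when $n\ge3$. The limit $\sigma\to0$ has been studied for traveling waves of the shallow water model [ST4].

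Three-dimensional steady flows without surface tension are known in other configurations, through Nash–Moser theorems. Bemelmans [Bem] treated a bounded fluid body, and Abergel and Bailly [AB] treated flow down a channel in weighted Sobolev spaces.

### 1.2. New results

From now on $n\ge3$, $d=n-1$, $k=n-2$, and $x'=(x_1,z)\in\mathbb R\times\mathbb R^k$. After a reflection we may assume $\gamma>0$. We identify $\Sigma_b$ with $\mathbb R^d$.

Fix a partition of unity $\chi_i=\chi(x_1-i)$, $i\in\mathbb Z$, with $\chi\in C_c^\infty((-1,1))$. For a function space $E$ put
$$\|g\|_{\ell^pE}=\big\|(\|\chi_ig\|_E)_{i}\big\|_{\ell^p},$$
and let $c_0E\subset\ell^\infty E$ be the subspace where $\|\chi_ig\|_E\to0$ as $|i|\to\infty$. We use the Besov spaces
$$B^t=B^t_{2,1},\qquad Z^t=B^t_{2,1}+B^t_{4,1}.$$
The data $\mathfrak f=(f,\mathcal T)$ will lie in one of the spaces
$$\mathcal D^s_p=\ell^pB^{s+1}\times\ell^pB^{s+2},\qquad \mathcal W^s_\alpha=\langle x_1\rangle^{-\alpha}(H^{s+1}\times H^{s+2}).$$
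Thus $\mathcal W^s_0$ is the space used in [LT]. By Cauchy–Schwarz, $\mathcal W^{s'}_\alpha\subset\mathcal D^s_1$ if $s'>s$ and $\alpha>1/2$.

We describe solutions in streamline coordinates. For a vector field $u$ on $\Omega$ set
$$\psi(y)=\frac1\gamma\int_{y_1}^\infty u(t,y_2,\dots,y_n)\,dt,\qquad \Phi=\mathrm{id}+\psi,\qquad \zeta=\psi_n|_{\Sigma_b}.\tag{1.2}$$
For $s>n/2$, let $X^s$ be the Banach space of pairs $U=(u,P)$ on $\Omega$ with $u|_{\Sigma_0}=0$ and
$$u\in\ell^1Z^{s+2}\cap\ell^2B^{s+2},\quad P\in c_0B^{s+1},\quad \zeta\in c_0L^2,\quad \nabla'\zeta\in\ell^1Z^{s-1/2},\quad \Delta'\zeta\in\ell^1B^{s-3/2},$$
normed by the sum of these norms.

For small $U$, the map $\Phi$ is a $C^2$ diffeomorphism of $\overline\Omega$ onto $\overline{\Omega}_{b+\eta}$, where $\eta(\Phi'(y',b))=\zeta(y')$ (see §2). We say that $U$ *represents* the triple $(v,q,\eta)=(u\circ\Phi^{-1},P\circ\Phi^{-1},\eta)$.

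**Theorem 1 (existence, uniformly down to $\sigma=0$).** Let $n\ge3$, let $b,\gamma,\sigma_0>0$, and let $s>n/2$ be real. There are $\varepsilon,\delta,C>0$ such that the following hold for all $\sigma\in[0,\sigma_0]$ and $\|\mathfrak f\|_{\mathcal D_1^s}\le\varepsilon$.

1. Exactly one $U_\sigma(\mathfrak f)\in X^s$ of norm at most $\delta$ represents a solution of (1.1). This solution is classical and solitary: $v\in C_b^2\cap H^{\lfloor s\rfloor+2}$, $q\in C_b^1$, $\eta\in C_b^2$, and all three tend to zero at infinity.
2. $U_\sigma(0)=0$, and $\mathfrak f\mapsto U_\sigma(\mathfrak f)$ is Lipschitz with constant $C$.
3. The map $\sigma\mapsto U_\sigma(\mathfrak f)$ is continuous from $[0,\sigma_0]$ to $X^s$. If $s>n/2+2$, then for $\sigma,\tau\in[0,\sigma_0]$,
$$\|U_\sigma(\mathfrak f)-U_\tau(\mathfrak f)\|_{X^{s-2}}\le C|\sigma-\tau|\,\|\mathfrak f\|_{\mathcal D_1^s}.$$

The nonexistence theorem concerns a much larger class of solutions, with no smallness assumption.

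**Definition.** Let $\sigma=0$ and $\mathfrak f\in L^2\times H^1$. A *finite-energy wave of size at most $M$* is a pair $(v,\eta)$ such that:

- $\eta\in c_0L^2$, $\ M^{-1}\le b+\eta\le M$, and $|\nabla'\eta|\le M$;
- $v\in H^1(\Omega_{b+\eta})$, $\ |v|\le M$, $\ \operatorname{div}v=0$, $\ v|_{\Sigma_0}=0$, and $(v-\gamma e_1)\cdot\mathcal N=0$ on $\Sigma_{b+\eta}$;
- for every divergence-free $\varphi\in H^1(\Omega_{b+\eta})$ vanishing on $\Sigma_0$ and for large $|x_1|$,
$$\int_{\Omega_{b+\eta}}\Big(\tfrac12\mathbb Dv:\mathbb D\varphi+\big((v-\gamma e_1)\cdot\nabla v-f\big)\cdot\varphi\Big)+\int_{\mathbb R^d}(\eta\mathcal N+\mathcal T\mathcal N)\cdot\varphi\,dx'=0.\tag{1.3}$$

In integrals over $\mathbb R^d$, functions of $x$ are evaluated on $\Sigma_{b+\eta}$. For $\sigma=0$, the solutions of Theorem 1 are finite-energy waves, and so is any solution in the function spaces of [LT] (see §5.1).

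**Theorem 2 (generic nonexistence).** Let $n\ge3$, $b,\gamma>0$, $\sigma=0$ and $s\ge0$. Let $\mathcal D$ be $\mathcal W^s_\alpha$ with $0\le\alpha<1/2$, or $\mathcal D^s_p$ with $1<p\le2$. Then there is a dense $G_\delta$ set of data in $\mathcal D$ for which no finite-energy wave of any size exists. The same holds in the Fréchet spaces obtained by intersecting over all $s$.

So the theorem of [LT] becomes false for $\sigma=0$ and $n\ge3$, even if any loss of derivatives is allowed. Small-data solvability holds for $p=1$ and fails for $1<p\le2$. In weighted Sobolev spaces it holds for $\alpha>1/2$ and fails for $0\le\alpha<1/2$. We do not decide the endpoint $\alpha=1/2$.

Both theorems reflect one mechanism. Without surface tension, a surface ripple of frequency $\lambda\gg1$ is carried by the flow and damped only at a rate of order $1/\lambda$. If the surface strain is integrable along streamlines, the ripple stays regular. Otherwise a weak converging flow can compress it without bound.

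The proof of Theorem 1 treats $-x_1/\gamma$ as time and borrows three ideas from the initial value problem. These are Lagrangian coordinates (Solonnikov, Beale [Be]), $L^1$-in-time Besov estimates [DHMT, OS], and Solonnikov's device of differentiating the curvature along trajectories.

## 2. Function spaces

We use $\hat g(\xi)=\int g\,e^{-ix'\cdot\xi}dx'$. Let $\Delta_j$, $j\in\mathbb Z$, be homogeneous Littlewood–Paley projections in $x'$, and let $\Delta_{\le0}=1-\sum_{j\ge1}\Delta_j$. Standard facts about Besov spaces are in [RS, Tr]. The trace on $\Sigma_b$ costs at most half a derivative in both $B^t$ and $Z^t$.

**Interpolation.** Horizontal translations are uniformly bounded on our spaces, so horizontal convolution with an $L^1$ kernel is bounded. The space $\ell^1E$ is a retract of $\ell^1(\mathbb Z;E)$. Hence, by [Tr, §1.18.1],
$$\ell^1B^t=(\ell^1L^2,\ell^1H^N)_{t/N,1},\qquad 0<t<N.\tag{2.1}$$
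Bernstein's inequalities hold in $\ell^1L^2$, because they follow from convolution estimates. The usual computation of the interpolation norm therefore gives, on $\mathbb R^d$ and for $t>0$,
$$\|g\|_{\ell^1B^t}\asymp\|\Delta_{\le0}g\|_{\ell^1L^2}+\sum_{j\ge1}2^{jt}\|\Delta_jg\|_{\ell^1L^2}.\tag{2.2}$$

**Low frequencies.** Let $g$, defined on $\Omega$ or $\mathbb R^d$, have horizontal spectrum in $\{|\xi|\le2^{j+1}\}$, with $j\le0$. Multiplication by $\chi_i$ does not enlarge its spectrum in $z$. Bernstein's inequality from $L^2$ to $L^4$ in $z$, together with Sobolev embedding in the other variables, gives
$$\|g\|_{\ell^1Z^t}\lesssim2^{jk/4}\|g\|_{\ell^1B^{t+3}},\qquad t>0.\tag{2.3}$$
This gain is where we use $n\ge3$.

**Products.** Let $t$ exceed half the dimension of the domain, so that $Z^t\subset L^4\cap L^\infty$. The Leibniz estimate
$$\|gh\|_{B^t_{2,1}}\lesssim\|g\|_{B^t_{p_1,1}}\|h\|_{L^{r_1}}+\|h\|_{B^t_{p_2,1}}\|g\|_{L^{r_2}},\qquad (p_i,r_i)\in\{(2,\infty),(4,4)\},$$
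shows that $Z^t\cdot Z^t\subset B^t$. Thus $\ell^\infty Z^t$ is a Banach algebra, and
$$\|gh\|_{\ell^1B^t}\lesssim\|g\|_{\ell^\infty Z^t}\|h\|_{\ell^1Z^t}.\tag{2.4}$$

**The map $\Phi$.** The operators $g\mapsto\chi_i\int_{y_1}^\infty\chi_lg\,dt$ are bounded on each $W^{N,p}(\Omega)$, uniformly in $i,l$. Interpolating and summing in $l$ gives
$$\|\psi\|_{\ell^\infty Z^{s+2}}\lesssim\|u\|_{\ell^1Z^{s+2}}.\tag{2.5}$$
If $s>n/2$ and $U$ is small in $X^s$, then $\psi$ is small in $C_b^2$. So $\Phi$ is bi-Lipschitz on the convex set $\overline\Omega$, and $\Phi'(\cdot,b)$ is a $C^2$ diffeomorphism of $\mathbb R^d$. The map $\Phi$ fixes $\Sigma_0$ and sends $\Sigma_b$ onto $\Sigma_{b+\eta}$. Hence it sends $\Omega$ onto the region $\Omega_{b+\eta}$ between them.

**Composition.** Elements of $\ell^\infty Z^{s+1}$ are uniformly locally in $H^{s+1}$, so they are multipliers of $H^l(\Omega)$ for integers $0\le l\le s+1$. By the chain rule and induction, composition with $\Phi$ or $\Phi^{-1}$ is bounded on $H^l$ for $0\le l\le\lfloor s\rfloor+2$. Since $|\psi|\le1$, the same holds on $\ell^1H^l$. By (2.1), composition with $\Phi$ is bounded from $\ell^1B^t(\mathbb R^n)$ to $\ell^1B^t(\Omega)$ for $0<t\le s+1$.

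For two such maps we have
$$g\circ\Phi-g\circ\tilde\Phi=\int_0^1(\nabla g)\circ(\theta\Phi+(1-\theta)\tilde\Phi)\cdot(\psi-\tilde\psi)\,d\theta .$$
By (2.4) and (2.5), for $t\in\{s,s+1\}$,
$$\|g\circ\Phi\|_{\ell^1B^t}\lesssim\|g\|_{\ell^1B^t},\qquad \|g\circ\Phi-g\circ\tilde\Phi\|_{\ell^1B^t}\lesssim\|g\|_{\ell^1B^{t+1}}\|U-\tilde U\|_{X^s}.\tag{2.6}$$

## 3. The linear problem

In Sections 3 and 4, all constants are independent of $\sigma\in[0,\sigma_0]$.

### 3.1. The Stokes operator

For $u$ vanishing on $\Sigma_0$, let
$$\mathcal L(u,P)=\big(\operatorname{div}S(P,u)-\gamma\partial_1u,\ \operatorname{div}u,\ S(P,u)e_n|_{\Sigma_b}\big).$$
We use two results of [LT] (Theorems 2.6, 4.5, 4.7 and 4.10 of the first arXiv version).

- For $t\ge0$, $\mathcal L$ is an isomorphism from $\{(u,P)\in H^{t+2}\times H^{t+1}:u|_{\Sigma_0}=0\}$ onto $H^t(\Omega)\times H^{t+1}(\Omega)\times H^{t+1/2}(\mathbb R^d)$. We denote its inverse by $\mathcal S$.
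- If $(u,P)=\mathcal S(0,0,\kappa e_n)$, then $u_n|_{\Sigma_b}=m(D)\kappa$. For $\xi\ne0$, the symbol $m$ is smooth, $m(-\xi)=\overline{m(\xi)}$, and $\operatorname{Re}m<0$. Moreover $m=-b^3|\xi|^2/3+O(|\xi|^3)$ at zero and $m=-1/(2|\xi|)+O(|\xi|^{-2})$ at infinity.

In particular,
$$-\operatorname{Re}m\asymp|m|\asymp|\xi|^2\langle\xi\rangle^{-3}.\tag{3.1}$$

**Lemma 3.** (a) For $t>0$ and $1\le p\le\infty$, $\mathcal S$ extends to a bounded inverse of $\mathcal L$,
$$\mathcal S:\ \ell^pB^t\times\ell^pB^{t+1}\times\ell^pB^{t+1/2}\to\ell^pB^{t+2}\times\ell^pB^{t+1}.$$
The same holds with $c_0$ in place of $\ell^p$.

(b) $|\partial_{\xi_1}m|\lesssim|m|/\min(1,|\xi|)$.

*Proof.* (a) By real interpolation, $\mathcal L$ is an isomorphism in the scale $B^t$. Conjugation by $e^{\pm\mu\langle x_1-i\rangle}$ changes it by an operator of norm $O(\mu)$, uniformly in $i$. For a small fixed $\mu>0$, the conjugated operators are therefore uniformly invertible.

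The plus sign shows that $\chi_l\mathcal S\chi_i$ has norm $O(e^{-\mu|l-i|})$, which gives boundedness on $\ell^p$ and $c_0$. The minus sign shows that $\mathcal L$ is injective on $\ell^\infty B^{t+2}\times\ell^\infty B^{t+1}$.

(b) The operator $e^{-i\theta x_1}\mathcal Le^{i\theta x_1}$ is a polynomial in $\theta$, so its inverse is smooth in operator norm near $\theta=0$. Hence $\theta\mapsto m(D+\theta e_1)$ is smooth as a family of operators $H^{1/2}\to H^{3/2}$. Taking difference quotients gives
$$|\partial_{\xi_1}m|+|\partial_{\xi_1}^2m|\lesssim\langle\xi\rangle^{-1}.$$
This proves (b) for $|\xi|\ge1$. For $0<|\xi|\le1$, apply Taylor's formula between $\xi$ and $\xi\pm|\xi|e_1$, with the sign chosen so that the segment avoids $0$. With (3.1), this gives $|\xi||\partial_{\xi_1}m|\lesssim|\xi|^2$. ∎

### 3.2. Multipliers on $\ell^1L^2$

**Lemma 4.** Let $0<\tau\le1$, and let $\beta(\xi)$ satisfy $|\beta|+\tau|\partial_{\xi_1}\beta|\le A$. Suppose that either $\tau=1$ or $\operatorname{supp}\beta\subset\{|\xi_1|\le4\tau\}$. Then $\beta(D)$ has norm $O(A)$ on $\ell^1L^2(\mathbb R^d)$.

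*Proof.* By the partition of unity and translation, it suffices to consider $g$ supported in $|x_1|\le1$. Cauchy–Schwarz and Plancherel give
$$\|\beta(D)g\|_{\ell^1L^2}\lesssim\tau^{-1/2}\|\langle\tau x_1\rangle\beta(D)g\|_{L^2}\lesssim A\tau^{-1/2}\big\||\hat g|+|\partial_{\xi_1}\hat g|\big\|_{L^2(\operatorname{supp}\beta)}.$$
The last norm is $O(\tau^{1/2}\|g\|_{L^2})$. For $\tau=1$ this is Plancherel's theorem. Otherwise it holds because, for each fixed $\xi_1$, both $\hat g(\xi_1,\cdot)$ and $\partial_{\xi_1}\hat g(\xi_1,\cdot)$ have $L^2(\mathbb R^k)$ norm $O(\|g\|_{L^2})$. ∎

Define
$$a=(1+\sigma|\xi|^2)m,\qquad \rho=i\gamma\xi_1+a,\qquad Q=a/\rho.$$
By (3.1), $|\rho|\ge|\operatorname{Re}a|\gtrsim|a|$. Also $\gamma|\xi_1|\le|\rho|+|a|$. Hence $|\rho|\asymp|\xi_1|+|a|$.

**Lemma 5.** Uniformly in $j\in\mathbb Z$, if $g$ has spectrum in $\{2^{j-1}\le|\xi|\le2^{j+1}\}$, then
$$\|Q(D)g\|_{\ell^1L^2}\lesssim\|g\|_{\ell^1L^2},\qquad\|m(D)^{-1}g\|_{\ell^1L^2}\lesssim(4^{-j}+2^j)\|g\|_{\ell^1L^2}.$$

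*Proof.* Let $\phi_j=\phi(2^{-j}\cdot)$ be an annular cutoff equal to $1$ on this spectrum. The second bound follows from Lemma 4 applied to $\phi_j/m$ with $\tau=\min(1,2^j)$, using (3.1) and Lemma 3(b).

On $\operatorname{supp}\phi_j$ we have
$$|a|\asymp A_j:=4^j\langle2^j\rangle^{-3}(1+\sigma4^j),\qquad|\partial_{\xi_1}a|\lesssim A_j/\min(1,2^j).$$
Moreover $\partial_{\xi_1}Q=i\gamma(\xi_1\partial_{\xi_1}a-a)/\rho^2$, and $|\xi_1|+A_j\lesssim2^j$ when $j\le0$. Therefore
$$|\phi_jQ|+\min(1,|\xi_1|+A_j)\,|\partial_{\xi_1}(\phi_jQ)|\lesssim\frac{A_j}{|\xi_1|+A_j}.$$

If $A_j\ge1$, apply Lemma 4 with $\tau=1$. Otherwise, split $\phi_jQ$ smoothly into the following pieces:

- one on $|\xi_1|\lesssim A_j$, with $\tau=A_j$;
- one on $|\xi_1|\asymp\tau$ for each $\tau=2^iA_j<1$, $i\ge1$;
- one on $|\xi_1|\gtrsim1$, with $\tau=1$.

By Lemma 4, each piece has norm $O(A_j/\tau)$. These bounds sum to $O(1)$. ∎

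### 3.3. The linearized free boundary problem

Let $Y^s$ be the space of tuples
$$(F,G,K,\Gamma,R)\in\ell^1B^s(\Omega)\times\ell^1B^{s+1}(\Omega)\times\ell^1B^{s+1/2}(\mathbb R^d)\times\ell^1L^2(\mathbb R^d)\times\ell^1B^{s-3/2}(\mathbb R^d)$$
such that
$$\partial_1R\in\ell^1B^{s-1/2},\qquad\int_0^bG\,dy_n=\operatorname{div}'\Gamma.$$
Its norm is the sum of the six norms. The component $R$ will be the nonlinear part of the curvature, which is too rough to be included in $K$.

**Proposition 6.** Let $s>n/2$. For each element of $Y^s$ there is a unique $(u,P)\in X^s$ such that, with $\zeta$ given by (1.2),
$$\mathcal L(u,P)=\big(F,\ G,\ K+(\zeta-\sigma\Delta'\zeta-\sigma R)e_n\big).\tag{3.2}$$
The solution operators $\mathcal R_\sigma:Y^s\to X^s$ are uniformly bounded and strongly continuous in $\sigma\in[0,\sigma_0]$.

*Proof.* Assume that the data have norm at most $1$.

*Step 1: reduction to the surface.* Let $(u^0,P^0)=\mathcal S(F,G,K)$ and $r=u_n^0|_{\Sigma_b}$. By Lemma 3, $r$ is bounded in $\ell^1B^{s+3/2}$. Integrating $\operatorname{div}u^0=G$ vertically gives
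$$r=\operatorname{div}'\Big(\Gamma-\int_0^b(u^0)'\,dy_n\Big).$$

The operator $J_\sigma=(1-\sigma\Delta')^{-1}$ is convolution with a probability measure. Put $E=\sigma J_\sigma R$. Then $(1-\Delta')E=R+(\sigma-1)J_\sigma R$, so (2.2) gives
$$\|E\|_{\ell^1B^{s+1/2}}+\|\partial_1E\|_{\ell^1B^{s+3/2}}\lesssim1.$$
Thus $h=r+\gamma\partial_1E$ is bounded in $\ell^1B^{s+3/2}$, and it is the divergence of a field bounded in $\ell^1L^2$. In particular,
$$\|\Delta_jh\|_{\ell^1L^2}\lesssim2^j\qquad(j\le0).\tag{3.3}$$

Define
$$\kappa_j=-Q(D)m(D)^{-1}\Delta_jh,\qquad(u_j,P_j)=\mathcal S(0,0,\kappa_je_n),$$
and set
$$(u,P)=(u^0,P^0)+\sum_{j\in\mathbb Z}(u_j,P_j),\qquad\zeta=E+\sum_{j\in\mathbb Z}J_\sigma\kappa_j.\tag{3.4}$$
We show that these series converge absolutely in all the norms that define $X^s$, and then that $\zeta$ agrees with (1.2).

*Step 2: high frequencies.* Lemma 5 and (2.2) give
$$\sum_{j\ge1}\|\kappa_j\|_{\ell^1B^{s+1/2}}\lesssim\sum_{j\ge1}2^{j(s+3/2)}\|\Delta_jh\|_{\ell^1L^2}\lesssim1.$$
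So the terms with $j\ge1$ are summable with $u_j$ measured in $\ell^1B^{s+2}$, $P_j$ in $\ell^1B^{s+1}$, and $J_\sigma\kappa_j$ in $\ell^1B^{s+1/2}$. These norms dominate the required ones. They also control $u^0$, $P^0$ and $E$, respectively.

*Step 3: low frequencies.* Let $j\le0$. Lemma 5 and (3.3) give
$$\|\nabla'\kappa_j\|_{\ell^1L^2}\lesssim1,\qquad\|\Delta'\kappa_j\|_{\ell^1L^2}\lesssim2^j.$$
Since $i\gamma\xi_1Q/m=(1+\sigma|\xi|^2)(1-Q)$, they also give $\|\partial_1\kappa_j\|_{\ell^1L^2}\lesssim2^j$. Integrating in $y_1$ from infinity, we obtain
$$\|\kappa_j\|_{c_0L^2}\lesssim2^j.$$
By spectral localization, these bounds remain true with $L^2$ replaced by any $B^t$, $t>0$. Together with (2.3), they give all the required estimates for $J_\sigma\kappa_j$. By Lemma 3, they also give $\|(u_j,P_j)\|_{c_0B^t}\lesssim2^j$.

Next, extend $\kappa_j$ to $\Omega$ independently of $y_n$. Then
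$$(u_j,P_j-\kappa_j)=\mathcal S\big(-(\nabla'\kappa_j,0),0,0\big),$$
so $\|u_j\|_{\ell^1B^t}\lesssim1$ for each $t$. The operator $\mathcal S$ commutes with horizontal translations, so it preserves horizontal spectra. Hölder's inequality for sequences and (2.3) now give
$$\|u_j\|_{\ell^2B^{s+2}}\lesssim2^{j/2},\qquad\|u_j\|_{\ell^1Z^{s+2}}\lesssim2^{jk/4}.$$
Since $k\ge1$, these bounds are summable over $j\le0$.

*Step 4: the equations.* By (3.4), $\sum_j\kappa_j=(1-\sigma\Delta')\zeta-\sigma R$, which gives (3.2). Furthermore,
$$u_n|_{\Sigma_b}+\gamma\partial_1\zeta=h+\sum_j\rho(D)J_\sigma\kappa_j=h-\sum_j\Delta_jh=0.$$
Since $\zeta\in c_0L^2$, integrating from $y_1=+\infty$ shows that $\zeta$ is the function defined in (1.2).

*Step 5: uniqueness.* Let $(u,P)\in X^s$ solve (3.2) with zero data. The boundary condition shows that $\kappa=(1-\sigma\Delta')\zeta$ lies in $c_0B^{s+1/2}$. By Lemma 3, $(u,P)=\mathcal S(0,0,\kappa e_n)$.

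Approximating $\kappa$ by finite sums of the $\chi_i\kappa$, we see that $u_n|_{\Sigma_b}$ has Fourier transform $m\hat\kappa$ on $\mathbb R^d\setminus\{0\}$. The identity $u_n|_{\Sigma_b}+\gamma\partial_1\zeta=0$ then gives $\rho\hat\kappa=0$ there. Hence $\kappa$ is a polynomial in $c_0L^2$. So $\kappa=0$ and $(u,P)=0$.

*Step 6: continuity in $\sigma$.* Fix the data. Each of $\kappa_j$, $J_\sigma\kappa_j$, $\Delta_jE$ and $\Delta_{\le0}E$ is obtained from $r$ and $R$ by compactly supported multipliers that depend continuously on $\sigma$ in $C^1$. By Lemma 4, each depends continuously on $\sigma$ in every $\ell^1B^t$.

The series above have summable majorants independent of $\sigma$. For $j\le0$ this is Step 3. For $j\ge1$ it follows from the following bounds in $\ell^1L^2$:
$$\|\Delta_jE\|\lesssim4^{-j}\|\Delta_jR\|,\qquad\|\Delta_jh\|\lesssim\|\Delta_jr\|+4^{-j}\|\Delta_j\partial_1R\|.$$
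Dominated convergence finishes the proof. ∎

## 4. Proof of Theorem 1

### 4.1. The equations in streamline coordinates

Let $U\in X^s$ be small and represent $(v,q,\eta)$. By (1.2),
$$-\gamma\partial_1\Phi=(v-\gamma e_1)\circ\Phi.\tag{4.1}$$
Hence the kinematic condition $(v-\gamma e_1)\cdot\mathcal N=0$ holds automatically, and $((v-\gamma e_1)\cdot\nabla v)\circ\Phi=-\gamma\partial_1u$.

Let $\mathsf C$ be the cofactor matrix of $\nabla\Phi=(\partial_j\Phi_i)$. Set
$$\nu=\mathsf Ce_n/|\mathsf Ce_n|,\qquad \Pi=(\mathbb Dv+\mathcal T)\circ\Phi.$$
On $\Sigma_b$, $\nu$ is the upward unit normal to the free surface. The curvature is $\sum_{i,j\le d}g^{ij}\partial_i\partial_j\psi\cdot\nu$, where $(g^{ij})$ is the inverse of $(\partial_i\Phi\cdot\partial_j\Phi)_{i,j\le d}$.

Multiply the momentum equation by $(\nabla\Phi)^{\mathsf T}$ and the divergence equation by $\det\nabla\Phi$. Take the scalar products of the stress condition with $\partial_1\Phi,\dots,\partial_d\Phi,\nu$. Using Piola's identity, we find that (1.1) is equivalent to (3.2) with

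$$
\begin{aligned}
F&=(\nabla\Phi)^{\mathsf T}\big[f\circ\Phi+\gamma\partial_1u+(\operatorname{div}\mathbb Dv)\circ\Phi\big]-\gamma\partial_1u-\operatorname{div}\mathbb Du,\\
G&=(I-\mathsf C):\nabla u=\operatorname{div}\big((I-\mathsf C^{\mathsf T})u\big),\\
K_i&=\partial_i\Phi\cdot\Pi\nu-(\mathbb Du)_{in}\quad(i\le d),\qquad K_n=\nu\cdot\Pi\nu-(\mathbb Du)_{nn},\\
R&=\sum_{i,j\le d}g^{ij}\partial_i\partial_j\psi\cdot\nu-\Delta'\zeta .
\end{aligned}
$$

It remains to find $\Gamma$. We have
$$\int_0^bG\,dy_n=\operatorname{div}'\int_0^b\big((I-\mathsf C^{\mathsf T})u\big)'dy_n+(u_n-u\cdot\mathsf Ce_n)|_{\Sigma_b}.$$
On $\Sigma_b$ we have $u_n=-\gamma\partial_1\zeta$. By (4.1) and $\partial_1\Phi\cdot\mathsf Ce_n=0$,
$$u\cdot\mathsf Ce_n=\gamma\mathsf C_{1n}=-\gamma\det(\nabla'\zeta,\nabla'\Phi_2,\dots,\nabla'\Phi_d).$$
Telescoping gives
$$u_n-u\cdot\mathsf Ce_n=\gamma\sum_{l=2}^d\det(\nabla'\zeta,e_2,\dots,e_{l-1},\nabla'\psi_l,\nabla'\Phi_{l+1},\dots,\nabla'\Phi_d)=\gamma\sum_{l=2}^d\mathbf c_l\cdot\nabla'\psi_l.$$
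Here $\mathbf c_l$ is the cofactor vector of the $l$th entry. It is divergence-free by Piola's identity, and it is linear in $\nabla'\zeta$ with coefficients polynomial in $\nabla'\psi$. So we may take
$$\Gamma=\int_0^b\big((I-\mathsf C^{\mathsf T})u\big)'dy_n+\gamma\sum_{l=2}^d\psi_l\mathbf c_l .$$
Define $\mathcal M(U;\mathfrak f)=(F,G,K,\Gamma,R)$. This map does not depend on $\sigma$, and $\mathcal M(0;0)=0$.

### 4.2. Nonlinear estimates

Let $\mathfrak a$ denote any analytic function of $\nabla\psi$ near $0$, and $\mathfrak a_0$ any such function vanishing at $0$. By (2.5) and the Banach algebra property, $U\mapsto\mathfrak a_0$ is Lipschitz from a small ball of $X^s$ into $\ell^\infty Z^{s+1}(\Omega)$. Schematically,

$$
\begin{aligned}
F&=\mathfrak a_0\nabla u+\mathfrak a_0\nabla^2u+\mathfrak a\,\nabla^2\psi\,\nabla u+\mathfrak a\,f\circ\Phi,& G&=\mathfrak a_0\nabla u,\\
K&=(\mathfrak a_0\nabla u+\mathfrak a\,\mathcal T\circ\Phi)|_{\Sigma_b},&\Gamma&=\int_0^b\mathfrak a_0u\,dy_n+(\mathfrak a\psi)|_{\Sigma_b}\nabla'\zeta.
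\end{aligned}
$$

Each term without data is a product of an $\ell^\infty Z^t$ factor and an $\ell^1Z^t$ factor, both of size $O(\|U\|_{X^s})$. We apply (2.4) on $\Omega$ with $t=s$ for $F$, and with $t=s+1$ for $G$, $K$ and the first term of $\Gamma$. For the last term of $\Gamma$ we apply it on $\mathbb R^d$ with $t=s-1/2>d/2$. The terms containing data are handled by (2.4) and (2.6).

In $R$, the coefficients depend only on $\nabla'\psi|_{\Sigma_b}\in\ell^\infty Z^{s+1/2}$. Since $R=\mathfrak a_0\nabla'^2\psi$ and $-\gamma\partial_1\psi=u$,
$$\partial_1R=\mathfrak a_0\nabla'^2u+\mathfrak a\,\nabla'u\,\nabla'^2\psi .$$
Since $\nu'$ vanishes when $\nabla'\zeta=0$, we also have
$$R=\mathfrak a_0\nabla'^2\zeta+\mathfrak a\,\nabla'\zeta\,\nabla'^2\psi=\nabla'(\mathfrak a_0\nabla'\zeta)+\mathfrak a\,\nabla'\zeta\,\nabla'^2\psi.$$
Now (2.4) with $t=s-1/2$ gives quadratic bounds for $\partial_1R$ in $\ell^1B^{s-1/2}$ and for $R$ in $\ell^1B^{s-3/2}$.

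Thus $\mathcal M$ takes values in $Y^s$. Taking differences one factor at a time gives, for small arguments,
$$\|\mathcal M(U;\mathfrak f)-\mathcal M(\tilde U;\tilde{\mathfrak f})\|_{Y^s}\lesssim\big(\|U\|_{X^s}+\|\tilde U\|_{X^s}+\|\mathfrak f\|_{\mathcal D_1^s}\big)\|U-\tilde U\|_{X^s}+\|\mathfrak f-\tilde{\mathfrak f}\|_{\mathcal D_1^s}.\tag{4.2}$$

### 4.3. Conclusion

By Proposition 6, a small $U$ represents a solution if and only if
$$U=\mathcal R_\sigma\mathcal M(U;\mathfrak f).$$
Choose $\delta$ small and then $\varepsilon$ small. By (4.2), for every $\sigma\in[0,\sigma_0]$ the right side maps the closed $\delta$-ball of $X^s$ into itself with Lipschitz constant at most $1/2$. This gives existence, uniqueness and assertion 2.

The regularity in assertion 1 follows from Sobolev embedding and the composition bounds of §2. The functions $v,q,\eta$ are Lipschitz and lie in $c_0L^2$, so they tend to zero at infinity.

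Subtracting the fixed point equations for $\sigma$ and $\tau$ gives
$$\|U_\sigma-U_\tau\|_{X^s}\le2\|(\mathcal R_\sigma-\mathcal R_\tau)\mathcal M(U_\tau;\mathfrak f)\|_{X^s},$$
which tends to $0$ as $\sigma\to\tau$.

Finally, let $s>n/2+2$, and take $\delta,\varepsilon$ small enough for the contraction estimate to hold at level $s-2$ as well. The pair $U_\tau$ solves (3.2) with parameter $\sigma$ and data $\mathcal M(U_\tau;\mathfrak f)$, once the term
$$(\sigma-\tau)(\Delta'\zeta_\tau+R_\tau)e_n$$
is added to $K$. This term has norm $O(|\sigma-\tau|\,\|\mathfrak f\|_{\mathcal D_1^s})$ in $\ell^1B^{s-3/2}$, which is the space for $K$ in $Y^{s-2}$. Proposition 6 and (4.2) at level $s-2$ give the stated rate. ∎

## 5. Proof of Theorem 2

### 5.1. The solution class

We first check that solutions with $\sigma=0$ in the spaces of [LT] are finite-energy waves. They have $v\in H^{s+2}$ and $q-\eta\in H^{s+1}$ with $s>n/2$. The surface satisfies $\eta\in C_b^1$, $\inf\eta>-b$, and
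$$\int_{|\xi|<1}\frac{\xi_1^2+|\xi|^4}{|\xi|^2}|\hat\eta|^2+\int_{|\xi|\ge1}\langle\xi\rangle^{2s+5}|\hat\eta|^2<\infty .$$
Writing $\xi=(\xi_1,\xi_z)$, we have
$$\int_{-1}^1\frac{|\xi|^2\,d\xi_1}{\xi_1^2+|\xi|^4}\le2+\int_{\mathbb R}\frac{|\xi_z|^2\,d\xi_1}{\xi_1^2+|\xi_z|^4}\le2+\pi.$$
By Cauchy–Schwarz in $\xi_1$, the norm above controls $\|\eta\|_{\ell^\infty L^2}$. Schwartz functions are dense in that norm, so $\eta\in c_0L^2$.

Hence $q\in H^1$ on every slab bounded in $x_1$, and integration by parts gives (1.3). The same integration by parts applies to the solutions of Theorem 1.

We will use Korn's inequality on domains of size at most $M$:
$$\|w\|_{H^1(\Omega_{b+\eta})}\le C_M\|\mathbb Dw\|_{L^2(\Omega_{b+\eta})}\qquad\text{if }w|_{\Sigma_0}=0.\tag{5.1}$$
To see that the constant is uniform, divide the domain into columns over cubes whose side is small in terms of $M$. Each column is star-shaped with respect to a ball of fixed radius in $\Omega_{1/M}$. Korn's inequality for star-shaped domains [KO] bounds $\nabla w$ on the column by $\mathbb Dw$ on the column and $\nabla w$ on the ball. Sum over the columns, and then use Korn's inequality in the flat layer $\Omega_{1/M}$ [Be, LT] and Poincaré's inequality.

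### 5.2. A weak converging flow

Fix $M$. From now on, constants may depend on $M$ but not on the large parameter $L$. Put
$$c=\frac{(\log L)^2}{L},\qquad\mu=\Big(k+\frac12\Big)c,\qquad\lambda=L^8,\qquad A=e^{-cL/4}.$$
Note that $A$ decays faster than every power of $L$. Choose smooth compactly supported functions as follows.

- $g:\mathbb R^k\to\mathbb R^k$ satisfies $g(z)=z$ for $|z|\le1$ and $\operatorname{div}g\le k$. One may take $z$ times a nonincreasing radial cutoff.
- $\theta:(0,L)\to[0,1]$ equals $1$ on $[1,L-1]$ and has derivatives bounded independently of $L$.
- $\beta$ is supported in $(0,1)$ and $\int\beta=1$.
- $\Theta$ is supported in $(0,\infty)$ and equals $1$ near $[1/M,M]$.

Define the horizontal fields
$$\Xi(x')=-\gamma c\,\theta(x_1)\,(0,g(z)),\qquad W(x')=-\frac{A}{k\lambda}\beta(x_1-L)\,(0,g(\lambda z)),$$
and let $h=-\operatorname{div}'W$. The field $W$ will create a narrow ridge, and $\Xi$ will compress it downstream. We have
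$$h=A\beta(x_1-L)\ \text{ for }|z|\le\lambda^{-1},\qquad\|h\|_{L^2}^2\lesssim A^2\lambda^{-k}.\tag{5.2}$$

Set
$$\Psi=\Theta(x_n)\big((x_n-b)\Xi+W\big),\qquad V=(\partial_n\Psi,-\operatorname{div}'\Psi),$$
$$\mathfrak f_L=\big((V-\gamma e_1)\cdot\nabla V-\Delta V,\ -\mathbb DV\big).$$
The field $V$ is divergence-free and vanishes near $\Sigma_0$. It is supported in the product of $[0,L+1]$ with a fixed compact set, and it is $O(c)$ together with each of its derivatives. For every $s$, therefore,
$$\|\mathfrak f_L\|_{\mathcal W_\alpha^s}\lesssim cL^{1/2+\alpha},\qquad\|\mathfrak f_L\|_{\mathcal D_p^s}\lesssim cL^{1/p}.\tag{5.3}$$
In particular, $\mathfrak f_L\to0$ in $\mathcal D$ as $L\to\infty$.

Choose a smooth weight $\omega(x_1)>0$ that equals $e^{\mu(x_1-L)}$ for $x_1\le3L$, is constant for $x_1\ge3L+1$, and satisfies
$$0\le\omega'\le\mu\omega,\qquad|\omega''|\lesssim\mu\omega .$$

**Proposition 7.** For all sufficiently large $L$ the following holds. If $\mathfrak f_*=(f_*,\mathcal T_*)\in L^2\times H^1$ satisfies
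$$\|\omega^{1/2}f_*\|_{L^2}^2+\|\omega^{1/2}\mathcal T_*\|_{H^1}^2<A^2\lambda^{-k},\tag{5.4}$$
then the data $\mathfrak f_L+\mathfrak f_*$ admit no finite-energy wave of size at most $M$.

*Proof.* Suppose that $(v,\eta)$ is such a wave, and let $w=v-V$.

*Step 1: the equations for $w$.* On the free surface,
$$V\cdot\mathcal N=-\operatorname{div}'\big[\Psi(x',b+\eta(x'))\big]=-\operatorname{div}'(\Xi\eta)+h.$$
The kinematic condition becomes
$$-\gamma\partial_1\eta+\operatorname{div}'(\Xi\eta)=h+w\cdot\mathcal N.\tag{5.5}$$
Integrating the term $\Delta V$ by parts in (1.3) gives
$$\int_{\Omega_{b+\eta}}\Big(\tfrac12\mathbb Dw:\mathbb D\varphi+\big((v-\gamma e_1)\cdot\nabla w+w\cdot\nabla V-f_*\big)\cdot\varphi\Big)+\int_{\mathbb R^d}(\eta\mathcal N+\mathcal T_*\mathcal N)\cdot\varphi=0.\tag{5.6}$$

*Step 2: a weighted energy estimate.* The quantities
$$\mathcal E_1=\int_{\Omega_{b+\eta}}\omega\,(|w|^2+|\nabla w|^2),\qquad\mathcal E_2=\int_{\mathbb R^d}\omega'\eta^2$$
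are finite. We claim that
$$\mathcal E_1+\mathcal E_2\lesssim LA^2\lambda^{-k}.\tag{5.7}$$

Test (5.6) with the divergence-free field
$$\varphi=\omega w-\omega'\Big(\int_0^{x_n}w_1(x',t)\,dt\Big)e_n .$$
To justify this, first multiply $\omega$ by a cutoff in $x_1$ whose transitions lie in unit intervals. Carry out the two integrations by parts below, and then send the transitions to $\pm\infty$. The errors vanish in the limit because $w\in H^1$ and $\eta\in c_0L^2$.

By the divergence and boundary conditions on $v$,
$$\int\big((v-\gamma e_1)\cdot\nabla w\big)\cdot\omega w=-\tfrac12\int\omega'(v_1-\gamma)|w|^2=O(\mu\mathcal E_1).$$
Since $|\nabla V|\lesssim\mu$ and $|\omega'|+|\omega''|\lesssim\mu\omega$, the bulk terms not involving $f_*$ sum to
$$\tfrac12\int\omega|\mathbb Dw|^2+O(\mu\mathcal E_1).$$
By (5.4) and the trace theorem, the terms containing $f_*$ and $\mathcal T_*$ are $O(A\lambda^{-k/2}\mathcal E_1^{1/2})$.

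In the gravity term, the second part of $\varphi$ contributes $O((\mu\mathcal E_1\mathcal E_2)^{1/2})$. By (5.5) and $\Xi_1=0$, the first part contributes
$$\int\omega\eta\,w\cdot\mathcal N=\tfrac12\int(\gamma\omega'+\omega\operatorname{div}'\Xi)\,\eta^2-\int\omega\eta h.$$
On $\operatorname{supp}\Xi$ we have $\omega'=(k+\frac12)c\,\omega$ and $\operatorname{div}'\Xi\ge-\gamma kc$. So the first term on the right is at least $\gamma\mathcal E_2/(4k+2)$. On $\operatorname{supp}h$ we have $\omega\asymp1$ and $\omega'=\mu\omega$. By (5.2), the second term is $O(A\lambda^{-k/2}\mu^{-1/2}\mathcal E_2^{1/2})$.

Finally, (5.1) applied to $\omega^{1/2}w$ gives $\mathcal E_1\lesssim\int\omega|\mathbb Dw|^2$ when $\mu$ is small. Altogether,
$$\mathcal E_1+\mathcal E_2\lesssim\mu\mathcal E_1+(\mu\mathcal E_1\mathcal E_2)^{1/2}+A\lambda^{-k/2}\big(\mathcal E_1^{1/2}+\mu^{-1/2}\mathcal E_2^{1/2}\big).$$
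Since $\mu\to0$ and $\mu^{-1}\le L$, this proves (5.7).

*Step 3: the mass in a shrinking stream tube.* Fix $\phi_0\ge0$, smooth and supported in the unit ball of $\mathbb R^k$, with $\int\phi_0=1$. Put
$$\Lambda(x_1)=\lambda\exp\Big(c\int_{x_1}^\infty\theta\Big),\qquad\phi(x')=\phi_0(\Lambda(x_1)z),\qquad\mathcal J(x_1)=\int_{\mathbb R^k}\eta\phi\,dz.$$
Since $g(z)=z$ on the support of $\phi$, we have $-\gamma\partial_1\phi+\Xi\cdot\nabla'\phi=0$. By (5.5), the Lipschitz function $\mathcal J$ satisfies
$$-\gamma\mathcal J'=\int_{\mathbb R^k}(h+w\cdot\mathcal N)\phi\,dz.$$

Choose $L_*\in[2L,2L+1]$ with $\|\eta(L_*,\cdot)\|_{L^2}^2\le\mu^{-1}e^{-\mu L}\mathcal E_2$. Integrate over $(0,L_*)$. Using (5.2) and the fact that $\Lambda=\lambda$ for $x_1\ge L$, we obtain
$$A\lambda^{-k}=\gamma\mathcal J(0)-\gamma\mathcal J(L_*)-\int_0^{L_*}\!\!\int_{\mathbb R^k}(w\cdot\mathcal N)\phi\,dz\,dx_1.\tag{5.8}$$

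We show that the right side is $o(A\lambda^{-k})$. Since $\eta$ is bounded and $k\ge1$,
$$|\mathcal J(0)|\lesssim\Lambda(0)^{-k}\lesssim\lambda^{-k}e^{-cL}.$$
By Cauchy–Schwarz, the choice of $L_*$, and (5.7),
$$|\mathcal J(L_*)|\lesssim A\lambda^{-k}Le^{-cL/2}.$$

For the last term in (5.8), let $1/r=1/2+1/(4k)$. The trace theorem on cross-sections and the embedding $H^{1/2}(\mathbb R^k)\subset L^{r'}$ give
$$\int_{\mathbb R}\omega\,\|(w\cdot\mathcal N)(x_1,\cdot)\|_{L^{r'}}^2\,dx_1\lesssim\mathcal E_1.$$
On $[0,L]$ we have $\Lambda\ge\lambda e^{c(L-x_1-2)}$, and for $x_1\ge L$ we have $\omega\ge1$ and $\Lambda=\lambda$. By the choice of $\mu$,
$$\omega^{-1}\|\phi(x_1,\cdot)\|_{L^r}^2\asymp\omega^{-1}\Lambda^{-k-1/2}\lesssim\lambda^{-k-1/2}\qquad(0\le x_1\le L_*).$$
Hölder's inequality and (5.7) therefore bound the last term in (5.8) by
$$C\mathcal E_1^{1/2}\big(L\lambda^{-k-1/2}\big)^{1/2}\lesssim A\lambda^{-k}L\lambda^{-1/4}=A\lambda^{-k}L^{-1}.$$

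Dividing (5.8) by $A\lambda^{-k}$ gives
$$1\lesssim e^{-3cL/4}+Le^{-cL/2}+L^{-1}.$$
Since $cL=(\log L)^2$, this is impossible for large $L$. ∎

### 5.3. The Baire argument

Let $\mathcal G_M\subset\mathcal D$ be the interior of the set of data that admit no finite-energy wave of size at most $M$.

Take any $\mathfrak f_*\in C_c^\infty$. The left side of (5.4) is $O(e^{-\mu L})=O(e^{-3cL/2})$, while the right side equals $e^{-cL/2}L^{-8k}$. So (5.4) holds for large $L$. For fixed $L$ it is an open condition in $\mathcal D$, because $\omega$ is bounded and $\mathcal D$ embeds continuously in $L^2\times H^1$.

By Proposition 7, $\mathfrak f_L+\mathfrak f_*\in\mathcal G_M$ for large $L$. By (5.3), these data converge to $\mathfrak f_*$. Since $C_c^\infty$ is dense in $\mathcal D$, the open set $\mathcal G_M$ is dense.

By Baire's theorem, $\bigcap_{M\in\mathbb N}\mathcal G_M$ is a dense $G_\delta$ set, and its elements admit no finite-energy wave. The argument applies unchanged to the Fréchet spaces. ∎
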